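\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\title{Sharper monotonicity of shape functionals along curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li, Xie and Yang proved that $T-T^*$ increases along the mean curvature flow of convex domains in $\R^n$, where $T$ is the torsional rigidity and $T^*$ is that of the ball of equal volume. We strengthen this in every dimension: $T^\alpha-(T^*)^\alpha$ increases for an explicit $\alpha<1$, equal to $1/2$ when $n\le4$. They asked whether $T/T^*$ itself is monotone, and likewise for the first Dirichlet eigenvalue. We show that both answers are negative for the mean curvature flow when $n\ge3$, and for the inverse mean curvature flow when $n\ge2$. In the plane we prove their conjecture on $T/T^*$ for all convex domains that are sufficiently close to a disk in the Hausdorff distance or sufficiently elongated; the intermediate shapes remain open. Finally, we answer their question on a flow proof of the Faber-Krahn inequality, in every dimension.
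\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Background}
Curvature flows make convex domains round, and balls are optimal for many shape functionals. One may therefore hope that such a functional improves at every instant of the flow. The model is Gage's theorem \cite{Gage} that the isoperimetric ratio of a convex curve decreases under curve shortening.

We study this problem for the torsional rigidity and the first Dirichlet eigenvalue. For a bounded smooth domain $\Omega\subset\R^n$, $n\ge2$, let $u$ and $v>0$ solve
\[
-\Delta u=1,\quad -\Delta v=\lambda_1(\Omega)v\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega,\qquad \int_\Omega v^2\,dx=1 .
\]
With $\omega_n$ the volume of the unit ball, put
\[
T(\Omega)=\int_\Omega u\,dx,\qquad T^*(\Omega)=\frac{\omega_n^{-2/n}}{n(n+2)}|\Omega|^{\frac{n+2}{n}},\qquad \tau(\Omega)=\frac{T(\Omega)}{T^*(\Omega)} .
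\]
The Saint-Venant inequality reads $\tau\le1$. Huang, Li, Xie and Yang \cite[Theorem 1.10]{HLXY} proved that $T-T^*$ is nondecreasing along the mean curvature flow of smooth convex domains, and deduced this inequality for such domains. They left the following open.

\begin{question}[\cite{HLXY}]\label{q}
For smooth convex domains, does $\tau$ increase, and does $\lambda_1|\Omega|^{2/n}$ decrease, along the mean curvature flow or the inverse mean curvature flow? Can the Faber-Krahn inequality be proved by a geometric flow?
\end{question}

\subsection{A stronger monotonicity along the mean curvature flow}
The theorem of \cite{HLXY} and the first question are the two ends of one scale. Let
\[
\mathcal D_\alpha=\frac{T^\alpha-(T^*)^\alpha}{\alpha}\quad(\alpha>0),\qquad \mathcal D_0=\log\tau,
\]
and recall from \cite{HLXY} the functional
\[
Q(\Omega)=\frac{|\Omega|\int_{\partial\Omega}H|\nabla u|^2\,d\sigma}{T(\Omega)\int_{\partial\Omega}H\,d\sigma},
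\]
where $H$ is the sum of the principal curvatures. Along the mean curvature flow, Hadamard's formulas \eqref{had} give
\begin{equation}\label{der}
\frac{d}{dt}\mathcal D_\alpha=\frac{(T^*)^\alpha}{|\Omega|}\Big(\frac{n+2}{n}-Q\,\tau^\alpha\Big)\int_{\partial\Omega}H\,d\sigma .
\end{equation}
Since $\tau\le1$, the monotonicity of $\mathcal D_\alpha$ becomes stronger as $\alpha$ decreases. It was known for $\alpha=1$.

\begin{theorem}\label{main}
Let $\alpha_n=\frac12$ for $n\le4$ and $\alpha_n=\frac{n-3}{n-2}$ for $n\ge5$. If bounded smooth convex domains $\Omega_t\subset\R^n$ move by mean curvature, then
\[
\frac{d}{dt}\Big(T(\Omega_t)^\alpha-T^*(\Omega_t)^\alpha\Big)\ge0\qquad\text{for every }\alpha\ge\alpha_n,
\]
with equality if and only if $\Omega_t$ is a ball.
\end{theorem}

The proof in \cite{HLXY} bounds $\int H|\nabla u|^2$ by the volume. The gain here comes from bounding a fourth moment by the torsional rigidity itself.

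\begin{proposition}\label{fourth}
Let $c_n=(n-1)(n+2)/n^2$. Every bounded smooth domain $\Omega\subset\R^n$ satisfies
\[
\int_{\partial\Omega}H|\nabla u|^4\,d\sigma\le c_{\min\{n,4\}}\,T(\Omega).
\]
For $n\le4$, equality holds if and only if $\Omega$ is a ball.
\end{proposition}

\subsection{Failure of the scale invariant monotonicity}
Outside the plane the exponent cannot be lowered to $0$.

\begin{theorem}\label{counter}
Consider the mean curvature flow with $n\ge3$, or the inverse mean curvature flow with $n\ge2$. There is a bounded smooth domain $\Omega_0\subset\R^n$ with positive principal curvatures such that, at $t=0$,
\[
\frac{d}{dt}\,\tau(\Omega_t)<0\qquad\text{and}\qquad\frac{d}{dt}\Big(\lambda_1(\Omega_t)|\Omega_t|^{2/n}\Big)>0 .
\]
\end{theorem}

\subsection{The curve shortening flow}
For $\tau$, the only case of Question \ref{q} left by Theorem \ref{counter} is that of convex plane curves moving by their curvature $\kappa$. By \eqref{der} it amounts to the inequality $Q\le2$, which is conjectured in \cite[Conjecture 1]{HLXY}. It is shown there that $Q<18$, that $Q\le2$ for ellipses, and that the second variation at the disk is negative modulo translations.

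\begin{theorem}\label{plane}
There is $\varepsilon>0$ such that every bounded smooth convex domain $\Omega\subset\R^2$ has the following properties.
\begin{enumerate}
\item[(i)] $\int_{\partial\Omega}\kappa|\nabla u|^2\,d\sigma\le2\pi\max u$, with equality only for disks. Consequently $Q(\Omega)\le3$.
\item[(ii)] If $\tau(\Omega)\ge1-\varepsilon$, then $Q(\Omega)\le2$, with equality only for disks.
\item[(iii)] If $\tau(\Omega)\le10^{-4}$, then $Q(\Omega)<2$.
\end{enumerate}
\end{theorem}

Part (ii) covers a Hausdorff neighbourhood of the disk, with no control on the curvature. We have not proved $Q\le2$ when $10^{-4}<\tau<1-\varepsilon$.

\subsection{A flow proof of the Faber-Krahn inequality}
Let $j^2$ be the first eigenvalue of the unit ball, so that $\omega_nj^n\lambda^{-n/2}$ is the volume of the ball with first eigenvalue $\lambda$. We write $K$ for the Gauss curvature. The Gauss curvature flow has inward speed $K$, and for $n=2$ it is the curve shortening flow.

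\begin{theorem}\label{fk}
Let $\Omega\subset\R^n$ be a bounded smooth domain, convex if $n\ge3$ and simply connected if $n=2$. Then
\begin{equation}\label{fkineq}
\int_{\partial\Omega}K|\nabla v|^2\,d\sigma\le\frac{2}{j^n}\,\lambda_1(\Omega)^{1+\frac n2},
\end{equation}
with equality if and only if $\Omega$ is a ball. Hence, along the Gauss curvature flow of such domains,
\begin{equation}\label{fkmono}
\frac{d}{dt}\Big(|\Omega_t|-\omega_nj^n\lambda_1(\Omega_t)^{-n/2}\Big)\le0,
\end{equation}
with equality only for balls.
\end{theorem}

The flow shrinks $\Omega$ to a point when $n=2$ \cite{GH,Gr}, and when $n\ge3$ and $K>0$ \cite{Tso}. Both terms in \eqref{fkmono} then tend to $0$, so their difference is initially nonnegative. This is the Faber-Krahn inequality for these domains, with its equality case. Neither symmetrization nor the isoperimetric inequality is used.

\subsection*{Further Remarks}
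Proving an inequality by letting a deficit decay along a flow is the method of Topping \cite{Top} and Schulze \cite{Schulze} for the perimeter, and of \cite{HLXY} for torsion. Proposition \ref{fourth} is a weighted form of the Reilly-type computation \cite{Reilly} in \cite[Lemma 5.1]{HLXY}. The functions $|\nabla u|^2+2u$ and $|\nabla u|^2/u$ in section 5 come from Payne \cite{Payne} and Makar-Limanov \cite{ML}. We follow them along the curves on which $\nabla u$ has a fixed direction; Deng \cite{Deng} uses a related directional profile to prove Theorem \ref{deng} below. In section 6 we attach a model radius to the pair $(v,|\nabla v|)$, in the spirit of the pseudo-radial functions of \cite{ABM}, and estimate a Hessian determinant by the arithmetic-geometric mean inequality, as in \cite{Cabre}.

\medskip
\noindent\textbf{Outline of the paper.} Section 2 lists the known results we need. Proposition \ref{fourth} and Theorem \ref{main} are proved in section 3. Theorems \ref{counter}, \ref{plane} and \ref{fk} are proved in sections 4, 5 and 6. Section 7 describes what remains of Question \ref{q}.

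\section{Preliminaries}

If $\partial\Omega$ moves with outward normal speed $\beta$, then (see \cite[Theorem 2.3]{HLXY})
\begin{equation}\label{had}
\frac{d|\Omega|}{dt}=\int_{\partial\Omega}\beta\,d\sigma,\qquad
\frac{dT}{dt}=\int_{\partial\Omega}|\nabla u|^2\beta\,d\sigma,\qquad
\frac{d\lambda_1}{dt}=-\int_{\partial\Omega}|\nabla v|^2\beta\,d\sigma .
\end{equation}
We use the Minkowski inequality for convex domains \cite{Sch} and Talenti's bound \cite{Tal}:
\begin{equation}\label{mink}
\int_{\partial\Omega}H\,d\sigma\ge n(n-1)\omega_n^{2/n}|\Omega|^{\frac{n-2}{n}},\qquad
\max u\le\frac1{2n}\Big(\frac{|\Omega|}{\omega_n}\Big)^{2/n}.
\end{equation}

\begin{theorem}\label{concave}
Let $\Omega$ be a bounded convex domain. Then $\log v$ is concave \cite{BL}. If $n=2$, the Hessian of $\sqrt u$ is negative definite in $\Omega$ \cite{ML,KL}.
\end{theorem}

The next bound was conjectured in \cite{HLP}.

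\begin{theorem}[{\cite[Theorem 1.3]{Deng}}]\label{deng}
Every bounded convex domain $\Omega\subset\R^2$ satisfies $T(\Omega)\ge\frac13|\Omega|\max u$.
\end{theorem}

Finally we fix notation for level sets. For $w=u$ or $w=v$, put $A=-D^2w$ and $g=|\nabla w|$. Where $g>0$, let $N=-\nabla w/g$, and let $H$ and $K$ be the curvatures of the level set with outer normal $N$. The restriction of the form $A$ to $N^\perp$ is $g$ times the second fundamental form. Hence
\begin{equation}\label{level}
\nabla g=AN,\qquad N\cdot AN=-\Delta w-gH,\qquad N\cdot(\adj A)N=g^{n-1}K .
\end{equation}
On $\partial\Omega$ we have $g>0$ by the Hopf lemma, and $N$ is the outer normal $\nu$.

\section{A fourth moment inequality and the mean curvature flow}

\begin{proof}[Proof of Proposition \ref{fourth}]
Let $S=1-|D^2u|^2$ and $m_0=(n-1)/n$. Since $\Delta u=-1$, we have $S\le m_0$. Moreover $S\equiv m_0$ exactly when $nD^2u\equiv-\mathrm{Id}$, that is, when $\Omega$ is a ball.

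The field $V=-\nabla u-D^2u\,\nabla u$ satisfies $\dv V=S$. Put $a=gH$ where $g>0$, and $a=0$ elsewhere. We have $V=g(N-AN)$ and $N\cdot AN=1-a$. Therefore $V\cdot\nu=Hg^2$ on $\partial\Omega$, and
\begin{equation}\label{V}
V\cdot\nabla u=-g^2a,\qquad V\cdot\nabla g^2=2g^2\big(1-a-|AN|^2\big)\le2g^2a(1-a).
\end{equation}
The divergence theorem for $V$, $uV$ and $g^2V$ gives
\begin{equation}\label{ids}
\int_{\partial\Omega}Hg^2=\int_\Omega S,\qquad \int_\Omega g^2a=\int_\Omega uS,\qquad
\int_{\partial\Omega}Hg^4=\int_\Omega\big(g^2S+V\cdot\nabla g^2\big).
\end{equation}
The entries of $D^2u$ are harmonic, so $\Delta S\le0$. The function $u^2$ vanishes on $\partial\Omega$ together with its gradient, and $\Delta u^2=2g^2-2u$. Hence
\begin{equation}\label{super}
\int_\Omega(g^2-u)S=\frac12\int_\Omega u^2\Delta S\le0 .
\end{equation}

Let $m=T^{-1}\int_\Omega uS\le m_0$. Since $\int_\Omega g^2=T$ and $\int_\Omega g^2a=mT$, the Cauchy-Schwarz inequality gives $\int_\Omega g^2a^2\ge m^2T$. Combining \eqref{V}--\eqref{super}, we obtain
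\begin{equation}\label{quad}
\int_{\partial\Omega}Hg^4\le(3m-2m^2)\,T .
\end{equation}
The polynomial $3m-2m^2$ increases up to $m=\frac34$, where it takes its maximum $\frac98=c_4$. Its value at $m_0$ is $c_n$, and $m_0\le\frac34$ for $n\le4$. This proves the inequality. For $n\le4$, equality forces $m=m_0$, so $\Omega$ is a ball. Balls do give equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The derivative \eqref{der} vanishes for balls. Let $\Omega$ be convex and not a ball, and scale it so that $|\Omega|=\omega_n$. Then $T=\tau\omega_n/(n(n+2))$, and \eqref{mink} reads $\int_{\partial\Omega}H\ge n^2m_0\omega_n$ and $u\le\frac1{2n}$. Put
\[
\xi=\frac{n}{n+2}\,Q\tau=n^2\,\frac{\int_{\partial\Omega}Hg^2}{\int_{\partial\Omega}H}.
\]
By \eqref{der} and $\tau\le1$, it suffices to show that $\xi<\tau^{1-\alpha_n}$. From \eqref{ids} and the Cauchy-Schwarz inequality,
\begin{equation}\label{xi}
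\xi m_0\omega_n\le\int_\Omega S<m_0\omega_n,\qquad
\xi^2\le\frac{n^2}{m_0\omega_n}\int_{\partial\Omega}Hg^4=\frac{\tau}{c_nT}\int_{\partial\Omega}Hg^4 .
\end{equation}
For $n\le4$, Proposition \ref{fourth} gives $\xi^2<\tau$, as required.

Let $n\ge5$. Since $c_n>1$, the same proposition gives $\xi^2\le\frac98\tau$. For a second estimate we bound the polynomial in \eqref{quad} by its tangent at $m_0$:
\[
\int_{\partial\Omega}Hg^4\le c_nT+\frac{n-4}{n}\int_\Omega u(m_0-S)\le c_nT+\frac{n-4}{2n^2}\,m_0\omega_n(1-\xi).
\]
By \eqref{xi}, this yields
\begin{equation}\label{tangent}
\xi^2\le\tau+\frac{n-4}{2}(1-\xi).
\end{equation}
Suppose that $\tau\le\xi^{n-2}$. Then $\xi^{n-4}\ge\frac89$. As $0<\xi<1$ and $n-3\le2(n-4)$, we get $\xi^{n-3}\ge(\frac89)^2>\frac12$. Hence
\[
\xi^2-\tau\ge\xi^2-\xi^{n-2}=(1-\xi)(\xi^2+\dots+\xi^{n-3})>\frac{n-4}{2}(1-\xi),
\]
contradicting \eqref{tangent}. Thus $\xi<\tau^{1/(n-2)}=\tau^{1-\alpha_n}$.
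\end{proof}

\section{Counterexamples to the scale invariant monotonicity}

A bounded smooth convex domain is a $C^\infty$ limit of domains with positive principal curvatures: replace its gauge $\|x\|$ about an interior point by $(\|x\|^2+\delta|x|^2)^{1/2}$ and let $\delta\to0$. By elliptic regularity, $T$, $\lambda_1$ and the boundary values of $|\nabla u|$ and $|\nabla v|$ converge along this approximation.

\begin{proof}[Proof of Theorem \ref{counter} for the mean curvature flow]
By approximation, a smooth convex example is enough. Write $x=(x',x_n)$, and let $B'$ be the unit ball of $\R^{n-1}$. Attach two fixed caps to $B'\times(-L,L)$ so as to obtain a smooth convex domain of revolution $\Omega\subset B'\times(-L-1,L+1)$. As $L\to\infty$,
\begin{equation}\label{cyl}
\frac{1}{|\Omega|}\int_{\partial\Omega}H\to(n-1)(n-2),\qquad \frac{T(\Omega)}{2L}\to T(B'),\qquad\lambda_1(\Omega)\to\lambda_1(B').
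\end{equation}
The last two limits follow by comparison with the inner and outer cylinders.

Away from the axis, $n-2$ principal curvatures equal $|\nu'|/|x'|$. Since $|x'|\le1$, we get $H\ge(n-2)\,x'\cdot\nu'$. Multiplying the equations by $x'\cdot\nabla'u$ and $x'\cdot\nabla'v$, and integrating by parts, gives
\[
\int_{\partial\Omega}|\nabla u|^2\,x'\cdot\nu'=(n-1)T+2\int_\Omega|\nabla'u|^2,\qquad
\int_{\partial\Omega}|\nabla v|^2\,x'\cdot\nu'=2\int_\Omega|\nabla'v|^2 .
\]
The variational characterizations of $T(B')$ and $\lambda_1(B')$, applied on each slice, show that
\[
T^2\le(2L+2)\,T(B')\int_\Omega|\nabla'u|^2,\qquad \lambda_1(B')\le\int_\Omega|\nabla'v|^2 .
\]
With \eqref{cyl} we conclude that
\[
\frac1T\int_{\partial\Omega}H|\nabla u|^2\ge(n-2)(n+1)-o(1),\qquad
\frac1{\lambda_1}\int_{\partial\Omega}H|\nabla v|^2\ge2(n-2)-o(1).
\]
By \eqref{had} with $\beta=-H$,
\[
\frac{d}{dt}\log\tau\le-\frac{2(n-2)}{n}+o(1),\qquad
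\frac{d}{dt}\log\big(\lambda_1|\Omega|^{2/n}\big)\ge\frac{2(n-2)}{n}-o(1).
\]
For $n\ge3$ and large $L$, both signs are as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} for the inverse mean curvature flow]
Now $\beta=1/H$, so
\begin{equation}\label{imcf}
\begin{split}
-\frac{d}{dt}\log\tau&=\int_{\partial\Omega}\Big[\frac{n+2}{n|\Omega|}-\frac{|\nabla u|^2}{T}\Big]\frac{d\sigma}{H},\\
\frac{d}{dt}\log\big(\lambda_1|\Omega|^{2/n}\big)&=\int_{\partial\Omega}\Big[\frac{2}{n|\Omega|}-\frac{|\nabla v|^2}{\lambda_1}\Big]\frac{d\sigma}{H}.
\end{split}
\end{equation}
We place a nearly flat piece of boundary where both gradients are small. The convex domain
\[
G=\{0<x_n<1,\ 4|x'|^2<x_n^2(1-x_n)\}
\]
is smooth and positively curved except at its vertex $0$. For small $\eta>0$, cut off the vertex and round the edge. This gives a smooth convex $\Omega\subset G$ which agrees with $G$ in $\{x_n\ge\eta\}$ and whose boundary contains a flat piece in $\{x_n<\eta\}$.

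By the maximum principle, $u\le x_n^2-4|x'|^2\le x_n^2$. Let $p\in\partial\Omega$ with $p_n\le2\eta$, and let $d$ be the distance to the tangent plane at $p$. The function $9|x-p|^2+10n\,d(\eta-d)$ has Laplacian $-2n$ in $\Omega\cap B_\eta(p)$ and dominates $u$ on the boundary of this set. Hence $|\nabla u(p)|\le10n\eta$. Also $v\le\lambda_1\|v\|_\infty u$ and $\|v\|_\infty\le C_n\lambda_1^{n/4}$, so $|\nabla v(p)|=O(\eta)$.

The quantities $|\Omega|$, $T$ and $\lambda_1$ stay between positive constants as $\eta\to0$. We may therefore fix $\eta$ so that both brackets in \eqref{imcf} exceed a positive constant on $\partial\Omega\cap\{x_n\le2\eta\}$. Now approximate $\Omega$ as above. The part of the boundary in $\{x_n\ge2\eta\}$ makes a bounded contribution, since $H$ stays away from $0$ there. On the rest the brackets stay uniformly positive, and $\int d\sigma/H\to\infty$ because of the flat piece. Both integrals in \eqref{imcf} thus tend to $+\infty$.
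\end{proof}

\section{The functional $Q(\cdot)$ in the plane}

Let $\Omega\subset\R^2$ be bounded, smooth and convex, normalized so that $\max u=u(0)=1$. No flow appears in this section. The letter $t$ denotes a level of $u$, and $s=1-t$.

By Theorem \ref{concave}, $u$ has no critical point other than $0$, and its level curves in $\Omega$ have positive curvature. Let $x(\theta,t)$ be the point of $\{u=t\}$ with outer normal $\nu_\theta=(\cos\theta,\sin\theta)$. Except for countably many $\theta$, it is also well defined and continuous at $t=0$. We write $\av{\cdot}$ for the mean over $\theta$, and set
\[
y(\theta,t)=|\nabla u(x(\theta,t))|^2,\qquad e=s-y,\qquad \rho=\sqrt{1+2t/y}.
\]
For the disk, $e\equiv0$. Define also
\[
\mathcal A=\frac{|\Omega|}{2\pi},\qquad Y=\av{e(\cdot,0)}=1-\frac1{2\pi}\int_{\partial\Omega}\kappa|\nabla u|^2\,d\sigma,\qquad Z=1-\frac{2T}{|\Omega|}.
\]
Then $\mathcal A\ge2$ by \eqref{mink}, and
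\begin{equation}\label{QYZ}
Q=2\,\frac{1-Y}{1-Z}.
\end{equation}
Thus $Q\le2$ is equivalent to $Z\le Y$. We shall express both sides through the functions $t\mapsto y(\theta,t)$. In the frame $(N,N^\perp)$,
\begin{equation}\label{frame}
A=-D^2u=\begin{pmatrix}1-a&c\\ c&a\end{pmatrix},\qquad a=\kappa g>0 .
\end{equation}

\begin{lemma}\label{path}
For fixed $\theta$, the function $y+2t$ is nondecreasing and $y/t$ is decreasing. In particular, $0<y\le2s$ for $t<1$.
\end{lemma}

\begin{proof}
Differentiating $u(x)=t$ and $\nabla u(x)=-g\nu_\theta$ in $t$ gives $x_t\cdot N=-1/g$ and $Ax_t=g_tN$. Applying $\adj A$ to the second identity and taking the $N$-component, we find $y_t=-2\det A/a$. Since $\det A\le a$, we have $y_t\ge-2$. By Theorem \ref{concave}, the matrix $2uA+\nabla u\otimes\nabla u$ is positive definite. Its determinant is $2t(ay+2t\det A)=2ta(y-ty_t)$, so $y/t$ decreases. Finally, $y\to0$ as $t\to1$.
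\end{proof}

\begin{lemma}\label{key}
Let $I(t)=\int_t^1\av{e(\cdot,t')}\,dt'$. Then $\av{e}\ge0$ at every level, and
\[
I(0)\ge\frac12\int_0^1\frac{\av{e^2}}{s^2}\,dt,\qquad Y\ge I(0)+\frac12\av{e(\cdot,0)^2}.
\]
Moreover $Y>0$ unless $\Omega$ is a disk.
\end{lemma}

\begin{proof}
By \eqref{frame} and \eqref{V}, in the plane $S=2\det A$ and $V\cdot\nabla g^2=g^2S$. We apply \eqref{ids} and \eqref{super} to the domain $\{u>t\}$, whose torsion function is $u-t$. This gives $\int_{\{u>t\}}S=2\pi\av{y}$ and
\[
2\pi\av{y^2}=2\int_{\{u>t\}}g^2S\le2\int_{\{u>t\}}(u-t)S=4\pi\int_t^1\av{y}\,dt' .
\]
Substituting $y=s-e$, we obtain
\begin{equation}\label{ode}
\frac12\av{e^2}\le s\av{e}-I=-s^2\frac{d}{dt}\Big(\frac Is\Big).
\end{equation}
Since $|e|\le s$, we have $I/s\to0$ as $t\to1$. Integrating \eqref{ode} gives $I\ge0$ and the bound for $I(0)$. Then \eqref{ode} gives $\av e\ge0$, and at $t=0$ it is the bound for $Y$. If $Y=0$, then $|\nabla u|^2+u\equiv1$. Taking the Laplacian yields $S\equiv\frac12$, so $\Omega$ is a disk.
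\end{proof}

\begin{proof}[Proof of Theorem \ref{plane} (i)]
The first assertion is contained in Lemma \ref{key}. Theorem \ref{deng} says that $Z\le\frac13$, so $Q\le3$ by \eqref{QYZ}.
\end{proof}

\begin{lemma}\label{repr}
Let $z(t,y)=\big(1-\frac43t\big)\rho-\frac1\rho+\frac{8t}{3(1+\rho)}$. Then
\[
\mathcal A=\av{\int_0^1\Big(\rho-\frac1\rho\Big)dt},\qquad \mathcal AZ=\av{\int_0^1z(t,y)\,dt}.
\]
\end{lemma}

\begin{proof}
Regard $t=u$ and $y=|\nabla u|^2$ as functions on $\Omega\setminus\{0\}$. For any $\phi(t,y)$, \eqref{frame} gives
\[
\dv(\phi\nabla u)=y\phi_t-2(1-a)y\phi_y-\phi .
\]
Since $y\rho_t=1/\rho$ and $2y\rho_y=1/\rho-\rho$, we find
\[
\dv\big((\rho-1)\nabla u\big)=1-a\Big(\rho-\frac1\rho\Big),\qquad
\dv\Big(\frac y3(\rho^3-1)\nabla u\Big)=y-a\,\frac y3(\rho^3-3\rho+2).
\]
Both fields are bounded and vanish on $\partial\Omega$, so both right-hand sides have integral zero. By the coarea formula, $a\,dx=d\theta\,dt$. The first identity gives the formula for $\mathcal A$. As $\int_\Omega y=T$ and $y=2t/(\rho^2-1)$, the second gives
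\[
\frac{T}{2\pi}=\av{\int_0^1\frac{2t}{3}\Big(\rho-\frac{2}{1+\rho}\Big)dt}.
\]
It remains to note that $\mathcal AZ=\mathcal A-T/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane} (ii)]
We expand $z$ about the disk value $y=s$:
\begin{equation}\label{taylor}
z(t,y)=z(t,s)+\zeta(t)e+b,\qquad \zeta(t)=-z_y(t,s),\qquad b=\int_y^s(\eta-y)\,z_{yy}(t,\eta)\,d\eta .
\end{equation}
Lemma \ref{repr} applied to the disk shows that $\int_0^1z(t,s)\,dt=0$. With $p=y+t$, differentiation gives
\begin{equation}\label{zyy}
-z_y=\frac{2tp}{(p^2-t^2)^{3/2}}-\frac{\rho^3}{3}-\frac1\rho+\frac43,\qquad
z_{yy}=\frac{2t\,[\,2p^2+t^2-2tp(p+t)\,]}{(p^2-t^2)^{5/2}}.
\end{equation}
At $y=s$ we have $p=1$ and $t=(\rho^2-1)/(\rho^2+1)$. Two applications of the arithmetic-geometric mean inequality then give
\begin{equation}\label{zeta}
\zeta=\frac43+\frac\rho4-\Big(\frac{\rho^3}{12}+\frac5{4\rho}\Big)-\frac1{4\rho^3}
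\le\frac43-\Big(\frac{3\rho}8+\frac1{4\rho^3}\Big)\le\frac43-2^{-3/4}<\frac34 .
\end{equation}
Note that $\zeta e=O(s^{-1/2})$ is integrable. We claim that, when $\tau$ is close enough to $1$,
\begin{equation}\label{claim}
b\le\frac35\,\frac{e^2}{s^2}\qquad\text{for all }\theta\text{ and }0<t<1 .
\end{equation}

First we show that $e\to0$ uniformly on $\{t\ge\frac17\}$ as $\tau\to1$. A convex domain of minimal width $W$ satisfies $T\le|\Omega|W^2/8$ and $W\operatorname{diam}\Omega\le2|\Omega|$. Hence convex domains of fixed area with $\tau\ge\frac12$ have bounded diameter. By the Blaschke selection theorem and the equality case of the Saint-Venant inequality, they converge to a disk as $\tau\to1$, up to translations. Their torsion functions converge uniformly by the maximum principle, and in $C^1_{\rm loc}$ because the differences are harmonic. Since $e=1-u-|\nabla u|^2$ vanishes for the disk, the assertion follows.

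We now verify \eqref{claim} in three ranges of $t$.

\emph{High levels.} The bracket in \eqref{zyy} equals $-1$ at $t=p=1$, and $|p-1|\le s$ by Lemma \ref{path}. So there is an absolute constant $t_1\in(\frac17,1)$ such that $b\le0$ for $t\ge t_1$.

\emph{Middle levels.} By \eqref{zyy},
\[
s^2z_{yy}(t,s)=\frac{2t(2s-t^2)}{\sqrt s\,(1+t)^{5/2}}\le\frac{4t}{(1+t)^2}\le1 .
\]
For $\frac17\le t\le t_1$ and $\tau$ near $1$, we therefore have $s^2z_{yy}(t,\eta)\le\frac65$ for all $\eta$ between $y$ and $s$. This gives \eqref{claim}.

\emph{Low levels.} For $\tau$ near $1$, the value of $t/y$ at $t=\frac17$ is close to $\frac16$. By Lemma \ref{path}, $t/y\le\frac15$ for all $t\le\frac17$. From \eqref{zyy} we have $z_{yy}\le6tp^2\,(y(y+2t))^{-5/2}\le6t/y^3$. Hence
\[
b\le6t\int_y^s\frac{\eta-y}{\eta^3}\,d\eta=\frac{3t}{y}\,\frac{e^2}{s^2}\le\frac35\,\frac{e^2}{s^2}.
\]

This proves \eqref{claim}. We integrate \eqref{taylor} and use \eqref{zeta}, \eqref{claim} and Lemma \ref{key}:
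\[
\mathcal AZ\le\frac34I(0)+\frac65I(0)\le\frac{39}{20}\,Y .
\]
Since $\mathcal A\ge2$, we get $Z\le\frac{39}{40}Y$. Thus $Z<Y$ unless $\Omega$ is a disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane} (iii)]
Let $X=\sqrt{2t/y}=\sqrt{\rho^2-1}$ and $f(\theta)=\int_0^1X\,dt$. By Lemma \ref{path}, $X$ increases from $0$ to $\infty$ with $t$. Since $0\le\rho-X\le1$, Lemma \ref{repr} gives
\begin{equation}\label{crude}
|\av f-\mathcal A|\le1,\qquad z\le\big(1-\tfrac43t\big)X+4 .
\end{equation}

\emph{Step 1: $f$ cannot concentrate.} The support function $h=x(\theta,t)\cdot\nu_\theta\ge0$ of $\{u>t\}$ satisfies $h_t=-1/\sqrt y$. Integrating by parts, $f=\int_0^1h\,(2t)^{-1/2}dt$. So $f$ is a nonnegative support function, and $\mu=f+f''$ is a nonnegative measure of mass $2\pi\av f$. The width of the corresponding body is
\[
f(\theta)+f(\theta+\pi)=\frac12\int_0^{2\pi}|\sin(\theta-\theta')|\,d\mu(\theta').
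\]
By the Cauchy-Schwarz inequality its mean square is at most $\frac18(2\pi\av f)^2$. As $f\ge0$, we deduce
\begin{equation}\label{reverse}
\av{f^2}\le\frac{\pi^2}{4}\av f^2 .
\end{equation}

\emph{Step 2: an upper bound for $Z$.} Let $L=100$, and define $\delta=\delta(\theta)\in(0,1)$ by $X(\theta,1-\delta)=L$. On $[1-\delta,1]$ the function $X-L$ increases, while $1-\frac43t$ decreases and has mean $(2\delta-1)/3$. Chebyshev's integral inequality gives
\[
\int_0^1\big(1-\tfrac43t\big)(X-L)_+\,dt\le\frac{2\delta-1}{3}\int_0^1(X-L)_+\,dt .
\]
Together with \eqref{crude} and $0\le X-(X-L)_+\le L$, this yields
\begin{equation}\label{Zthin}
\mathcal AZ\le\frac23\av{\delta f}-\frac13\av f+2L+4 .
\end{equation}

\emph{Step 3: a lower bound for $Y$.} By Lemma \ref{path}, $y\le y_*+2/L^2$, where $y_*=2(s-\delta)_+$. Hence
\[
\frac{e^2}{s^2}\ge\Big(1-\frac{y_*}{s}\Big)_+^2-\min\Big\{1,\frac4{L^2s}\Big\}\ge\Big(1-\frac{y_*}{s}\Big)_+^2-\frac{2}{L\sqrt s}.
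\]
Lemma \ref{key} now gives $Y\ge\av{\Phi(\delta)}-3/L$, with
\[
\Phi(\delta)=\frac12(2\delta-1)_+^2+\frac\delta2+\frac12\int_\delta^1\Big(\frac{2\delta}{s}-1\Big)_+^2ds .
\]
For $\delta\le\frac12$ we have $\Phi\ge\delta/2\ge\delta^2$. For $\delta\ge\frac12$ we have $\Phi=1+2\delta\log\delta\ge\delta^2$, because $2\log(1/\delta)\le1/\delta-\delta$. Thus
\begin{equation}\label{Ythin}
\av{\delta^2}\le Y+3/L .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{reverse} and \eqref{Ythin},
\[
\frac23\av{\delta f}\le\frac\pi3\sqrt{Y+3/L}\,\av f\le\Big(Y+\frac3L+\frac{\pi^2}{36}\Big)\av f .
\]
Since $\frac3{100}+\frac{\pi^2}{36}-\frac13<-\frac1{40}$ and $0\le Y\le1$, \eqref{Zthin} and \eqref{crude} give
\[
\mathcal AZ\le\Big(Y-\frac1{40}\Big)\mathcal A+205 .
\]
Hence $Z<Y$ when $\mathcal A>8200$. By Theorem \ref{deng}, $\tau=8\pi T/|\Omega|^2\ge4/(3\mathcal A)$, so this holds when $\tau\le10^{-4}$.
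\end{proof}

\section{The Faber-Krahn inequality via the Gauss curvature flow}

Let $\varphi$ solve $\varphi''+\frac{n-1}{r}\varphi'+\varphi=0$ with $\varphi(0)=1$ and $\varphi'(0)=0$, and let $j=j_1<j_2<\cdots$ be its positive zeros. By the product formula for Bessel functions,
\[
\psi(r):=-\frac{\varphi'(r)}{\varphi(r)}=\sum_k\frac{2r}{j_k^2-r^2}.
\]
Thus $\psi$ is an odd diffeomorphism of $(-j,j)$ onto $\R$, and $1/\psi$ has a simple zero at $j$. It satisfies $\psi'=1+\psi^2-(n-1)\psi/r$ and $\psi'(0)=1/n$.

For numbers $v,g\ge0$, not both zero, put $r=\psi^{-1}(g/v)$, with $r=j$ when $v=0$. This is the radius at which the radial eigenfunction has the same ratio of slope to height, and it depends smoothly on $(v,g)$. Define
\[
F(v,g)=\frac12r^n(v^2+g^2)-\frac n2r^{n-1}vg .
\]

\begin{lemma}\label{calib}
We have $F(0,g)=\frac12j^ng^2$ and
\[
F_g=r^ng,\qquad F_v=r^nv-nr^{n-1}g .
\]
For $v>0$, the quotient $F/g^n$ is a smooth function of $(v,g^2)$ that vanishes at $g=0$.
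\end{lemma}

\begin{proof}
The first identity is immediate. For $v,g>0$, let $E=v^2\psi'(r)=v^2+g^2-(n-1)vg/r$. Then $r_g=v/E$ and $r_v=-g/E$. The derivative in $r$ of the expression defining $F$ is $\frac n2r^{n-1}E$, and the chain rule gives $F_g$ and $F_v$. Finally, $r/g$ is smooth and even in $g$, with value $n/v$ at $g=0$, and
\[
\frac{F}{g^n}=\frac12\Big(\frac rg\Big)^{n-1}\Big(\frac rg\,(v^2+g^2)-nv\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fk}]
By scaling we may assume $\lambda_1=1$. We use the notation \eqref{level} for the eigenfunction $v$, and consider the field
\[
U=-\frac{F(v,g)}{g^n}\,(\adj A)\nabla v .
\]
By Lemma \ref{calib}, $U$ is smooth on $\overline\Omega$, and $\dv U=0$ at the critical points of $v$. On $\partial\Omega$ we have $U\cdot\nu=\frac12j^nKg^2$. The rows of $\adj A$ are divergence free, so \eqref{level} gives, where $g>0$,
\[
\dv U=g^{1-n}F_g\det A-gF_vK .
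\]
Let $A'$ be the block of $A$ on $N^\perp$, and let $c$ be the $N^\perp$-component of $AN$. Then
\[
\det A=g^{n-1}K(v-gH)-c\cdot(\adj A')c\le g^{n-1}K(v-gH).
\]
Indeed, $\adj A'=1$ when $n=2$, and $A'\ge0$ by Theorem \ref{concave} when $n\ge3$. Since $F_g\ge0$, Lemma \ref{calib} yields
\[
\dv U\le g^2K\big(nr^{n-1}-r^nH\big).
\]
For $n=2$ we have $K=H=\kappa$, and the right-hand side equals $g^2\big(1-(1-r\kappa)^2\big)$. For $n\ge3$ we have $K\ge0$ and $H\ge(n-1)K^{1/(n-1)}$. With $k=rK^{1/(n-1)}$, the right-hand side is then at most $g^2\big(nk^{n-1}-(n-1)k^n\big)$. In both cases $\dv U\le g^2$. Therefore
\[
\frac{j^n}{2}\int_{\partial\Omega}K|\nabla v|^2\,d\sigma=\int_\Omega\dv U\le\int_\Omega|\nabla v|^2=1,
\]
which is \eqref{fkineq}.

If equality holds, then $\dv U=g^2$ on $\overline\Omega$. On $\partial\Omega$, where $r=j$, this forces all principal curvatures to equal $1/j$, so $\Omega$ is a ball. Conversely, on the ball of radius $j$ centred at $0$ we have $r=|x|$, and every step is an equality.

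Finally, $\int_{\partial\Omega}K\,d\sigma=n\omega_n$. By \eqref{had} with $\beta=-K$, the derivative in \eqref{fkmono} equals
\[
-n\omega_n+\frac n2\,\omega_nj^n\lambda_1^{-1-n/2}\int_{\partial\Omega_t}K|\nabla v|^2\,d\sigma,
\]
and \eqref{fkineq} completes the proof.
\end{proof}

\section{Further remarks on Question \ref{q}}

Theorems \ref{counter} and \ref{fk} answer every part of Question \ref{q} except the monotonicity of $\tau$ and of $\lambda_1|\Omega|$ for convex plane curves moving by curvature.

For $\tau$, what is missing is the inequality $Z\le Y$ of section 5. A counterexample would have to satisfy
\[
10^{-4}<\tau<1-\varepsilon,\qquad T<\frac12|\Omega|\max u,\qquad \int_{\partial\Omega}\kappa|\nabla u|^2\,d\sigma>\frac{4\pi}{3}\max u ,
\]
the last two because $Y\ge0$ and $Z\le\frac13$. For the eigenvalue, \eqref{fkmono} with $n=2$ is the counterpart of Theorem \ref{main} with $\alpha=\frac12$, and we have no result on the scale invariant version.

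For $n\ge3$, formula \eqref{der} and Theorems \ref{main} and \ref{counter} show that the least $\alpha$ for which $\mathcal D_\alpha$ is monotone lies in $(0,\alpha_n]$. We do not claim that $\alpha_n$ is this least value.

\begin{thebibliography}{99}

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, \emph{On the Serrin problem for ring-shaped domains}, J. Eur. Math. Soc. (2025).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Cabre} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008), 425--457.

\bibitem{Deng} Z. Deng, \emph{A proof of a conjecture on a P\'olya functional}, arXiv:2609.13221.

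\bibitem{Gage} M. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. 50 (1983), 1225--1229.

\bibitem{GH} M. Gage and R. S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem{Gr} M. A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. 26 (1987), 285--314.

\bibitem{HLP} A. Henrot, I. Lucardesi and G. Philippin, \emph{On two functionals involving the maximum of the torsion function}, ESAIM Control Optim. Calc. Var. 24 (2018), 1585--1604.

\bibitem{HLXY} Y. Huang, Q. Li, S. Xie and H. Yang, \emph{A flow approach to the monotonicity of shape functionals}, arXiv:2502.09485.

\bibitem{KL} N. J. Korevaar and J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. 97 (1987), 19--32.

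\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

\bibitem{Payne} L. E. Payne, \emph{Bounds for the maximum stress in the Saint Venant torsion problem}, Indian J. Mech. Math., special issue (1968), 51--59.

\bibitem{Reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Schulze} F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. 79 (2008), 197--241.

\bibitem{Tal} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Top} P. Topping, \emph{Mean curvature flow and geometric inequalities}, J. Reine Angew. Math. 503 (1998), 47--61.

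\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss-Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

\end{thebibliography}

\end{document}
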